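\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\odap}{\mathord{<}\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Relative exchangeability with infinitely many equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Aldous--Hoover theorem holds relative to a structure whose equivalence relations form an arbitrary countable distributive lattice, with disjoint amalgamation over them. Every relatively exchangeable structure is a local function of a Markov field indexed by finite sets of classes. All such structures can be generated from independent variables exactly when there is no infinite chain of ever coarser relations. If there is such a chain, no single source of randomness, independent or not, generates them all. For generic lattice-valued ultrametric spaces we also characterize the individual structures that have an independent representation. For a tower of relations the obstruction is non-standardness of a filtration in the sense of Vershik.
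\end{abstract}

\maketitle

\section{Introduction}

The Aldous--Hoover theorem \cite{Aldous,Hoover} builds every exchangeable random structure from independent variables, one for each finite set of indices. Ackerman \cite{Ackerman} and Crane and Towsner \cite{CT1} extended it to structures that are exchangeable only relative to a reference structure with enough amalgamation. Austin and Panchenko \cite{AP}, motivated by diluted spin glasses, treated arrays indexed by trees of finite depth. Crane and Towsner \cite{CT2} united these results by allowing the reference structure a finite sequence of equivalence relations. Here the equivalence relations may form any countable distributive lattice. We prove a representation theorem for all such lattices, and we show exactly when it can be put in Aldous--Hoover form.

We begin with the terminology. Random structures have a countable relational signature, so they include real-valued arrays through binary expansions. We write $\fX|_s$ for the restriction of $\fX$ to a set $s$.

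\begin{theorem}[Aldous--Hoover]
Every exchangeable random structure on $\N$ has the law of one given by
\[\fX|_s=f_s\big((\xi_t,\prec_t)_{t\subseteq s}\big),\qquad s\subseteq\N\text{ finite},\]
where the Borel maps $f_s$ commute with bijections, $\xi_t$ is uniform on $[0,1]$, $\prec_t$ is a uniform random ordering of $t$, and all these variables are independent.
\end{theorem}

\begin{definition}
Let $\fM$ be a countable ultrahomogeneous structure with universe $M$, and let $G=\Aut(\fM)$. A random structure on $M$ is \emph{$\fM$-exchangeable} if its law is $G$-invariant.

A \emph{system} is a probability space with separable $L^1$ on which $G$ acts by measure-preserving transformations. A random structure is a \emph{factor} of the system if it has the law of a $G$-equivariant random structure defined on that space. For example, if $G$ acts on a countable set $I$, then i.i.d.\ uniform variables $(\xi_i)_{i\in I}$ form a system, which we call \emph{i.i.d.\ noise on $I$}.
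\end{definition}

In \cite{CT2} the finite sets $t$ are replaced by antichains of equivalence classes, called blurs. Jung, Lee, Staton and Yang \cite{JLSY} obtained representations of this kind for arrays indexed by finite directed acyclic graphs. Other work has weakened the amalgamation hypothesis in settings without such equivalence relations \cite{JT,BJM}. These results leave out trees of infinite depth, the infinite Hamming graph, and the ultrametric spaces with infinitely many distances that describe full replica symmetry breaking.

For these index sets the answer changes. Passing to ever finer relations is harmless. A chain of ever coarser relations lets randomness enter from infinity in a way that no independent variables can reproduce. This has nothing to do with a failure of amalgamation, and it occurs for every permutation group that has such a chain. Our theorems are stated in Section \ref{sec:full}.

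Several ideas come from earlier work. Conditioning on a reservoir of extra points is the classical route to the Aldous--Hoover theorem \cite{Austin,Kallenberg}, and our reservoir is built like a Kat\v etov functor \cite{KM}. The counterexample is a tree-indexed variant of Tsirelson's finite-field example of a non-standard filtration, described in \cite{ES}. The approximation argument of Section \ref{sec:approx} follows the pattern of Ornstein's theorem that $\bar d$-limits of Bernoulli processes are Bernoulli \cite{Ornstein}. An earlier negative result, for the infinite discrete cube and by a convexity argument, is due to Austin \cite{AustinCube}.

\section{Setting and Examples}

\subsection{Lattices of Equivalence Relations}

Throughout, $\Lambda$ is a countable distributive lattice with at least two elements and with least element $0$. Its elements are \emph{levels}. The greatest level, if there is one, is written $1$. A level is \emph{irreducible} if it is not $1$ and is not the meet of two larger levels.

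\begin{definition}
A \emph{$\Lambda$-space} is a set with a symmetric $\Lambda$-valued distance $d$ such that $d(x,y)=0$ exactly when $x=y$, and $d(x,z)\le d(x,y)\vee d(y,z)$. Each level $\lambda$ defines an equivalence relation $d(x,y)\le\lambda$, whose classes are written $[x]_\lambda$.
\end{definition}

Finite $\Lambda$-spaces form a Fra\"iss\'e class, whose limit is the \emph{generic $\Lambda$-space}. For finite lattices, Braunfeld \cite{Braunfeld} showed that this amalgamation is equivalent to distributivity.

We also let $\fM$ carry finitely many further relations on classes, such as a random hypergraph on the classes of some level. We require that the equivalence relations be the only obstacle to disjoint amalgamation, and then say that $\fM$ has \emph{$\odap$-DAP over $\Lambda$} (Definition \ref{def:dap}). For $\Lambda=\{0,1\}$ this is the $\odap$-DAP of \cite{CT1}. A relation with finitely many classes can be included once its classes are named. Equivalence relations on tuples with infinitely many classes are not treated.

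Following \cite{CT2}, a \emph{blur} is a finite set of classes of irreducible levels, none containing another. For finite $s\subseteq M$, let $B(s)$ be the set of blurs all of whose classes meet $s$.

\subsection{Ever Finer Equivalence Relations}

\begin{example}
Let $\Lambda=\{0\}\cup\{2^{-n}:n\ge0\}$. The generic space is a countable dense set of infinite branches of the tree $\N^{<\N}$. We will see that every invariant array has the form
\[X_x=f(\xi_\emptyset,\xi_{x|1},\xi_{x|2},\ldots,\xi_x).\]
The variables can be generated from the root downwards.
\end{example}

\subsection{Ever Coarser Equivalence Relations}

\begin{example}
Let $\Lambda=\N$. The generic space, which we call the \emph{tower}, consists of the finitely supported sequences of natural numbers. Here $d(x,y)\le n$ when $x$ and $y$ agree from coordinate $n$ on. The classes form a tree with leaves but no root. Running a Markov chain down this tree gives an invariant array on the leaves. When the chain forgets its remote past, one might expect to compute the array from independent variables on the classes. In general this is impossible.
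\end{example}

Ascending chains are also present for $\Lambda=\mathbb Q\cap[0,1]$, which gives the rational ultrametric Urysohn sphere, and for the lattice of finite subsets of $\N$, which gives the Hamming space over an infinite alphabet.

\subsection{Full Representation}\label{sec:full}

A \emph{closed set} is a finite nonempty collection of classes, where two collections are identified if they determine the same classes. Section \ref{sec:closed} realizes closed sets as actual sets, stable under union and intersection. We write $\hat s$ for the closed set given by the points of a finite nonempty $s\subseteq M$.

\begin{definition}
A \emph{Markov field} on $\fM$ consists of standard Borel spaces $\cY_A$ and random variables $Y_A\in\cY_A$, indexed by closed sets, together with Borel maps $g^*:\cY_B\to\cY_A$ depending functorially on embeddings $g:A\to B$, such that:
\begin{itemize}
\item $g^*Y_B$ has the law of $Y_A$, and equals $Y_A$ when $g$ is an inclusion;
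\item for all closed sets $A,B_1,\ldots,B_r$,
\begin{equation}\label{eq:markov}
Y_A\ \text{ is independent of }\ (Y_{B_i})_{i\le r}\ \text{ given }\ (Y_{A\cap B_i})_{i\le r}.
\end{equation}
\end{itemize}
A structure $\fX$ is a \emph{local function} of the field if $\fX|_s=F_s(Y_{\hat s})$ for Borel maps $F_s$ that commute with isomorphisms between finite substructures of $\fM$.
\end{definition}

By \eqref{eq:markov}, any finite family of closed sets that is stable under intersection can be sampled from the smallest set upwards. At each step only the values on subsets are consulted.

\begin{theorem}\label{thm:markov}
Let $\fM$ have $\odap$-DAP over $\Lambda$. A random structure is $\fM$-exchangeable if and only if it has the law of a local function of a Markov field.
\end{theorem}

Our main theorem says when the field can be replaced by independent variables.

\begin{theorem}\label{thm:main}
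Let $\fM$ have $\odap$-DAP over $\Lambda$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Lambda$ has no infinite strictly increasing sequence.
\item[(b)] Every $\fM$-exchangeable structure has the law of one given by
\begin{equation}\label{eq:rep}
\fX|_s=f_s\big((\xi_\tau,\prec_\tau)_{\tau\in B(s)}\big).
\end{equation}
Here the Borel maps $f_s$ commute with isomorphisms between finite substructures of $\fM$, each $\xi_\tau$ is uniform on $[0,1]$, each $\prec_\tau$ is a uniform ordering of $\tau$, and all these variables are independent.
\item[(c)] Every $\fM$-exchangeable colouring of $M$ with finitely many colours is a factor of i.i.d.\ noise on some countable $G$-set.
\item[(d)] Some system has every $\fM$-exchangeable structure as a factor.
\end{enumerate}
\end{theorem}

For finite $\Lambda$, statement (b) is in substance the representation of \cite{CT2,JLSY}.

When (a) fails, we can still ask which structures have an independent representation. Let $\fM$ be the generic $\Lambda$-space, where $\Lambda$ has a greatest element. For a finite sublattice $\Lambda_0$ containing $0$ and $1$, let $\fM[\Lambda_0]$ be the reduct to the equivalence relations in $\Lambda_0$. A random structure has \emph{finite depth} if it is invariant under $\Aut(\fM[\Lambda_0])$ for some $\Lambda_0$.

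\begin{theorem}\label{thm:criterion}
For this $\fM$ and an $\fM$-exchangeable $\fX$ of finite signature, the following are equivalent.
\begin{enumerate}
\item[(a)] $\fX$ is a factor of i.i.d.\ noise on the set of finite tuples of classes.
\item[(b)] For every finite $s$ and every $\varepsilon>0$, there is a $G$-invariant coupling of $\fX$ with a structure $\fX'$ of finite depth such that $\Pb(\fX|_s\ne\fX'|_s)<\varepsilon$.
\end{enumerate}
\end{theorem}

For the tower, the whole obstruction sits in one Markov chain. Let $(Y_n)_{n\ge0}$ be a chain in which $Y_n$ has law $K_n(Y_{n+1},\cdot)$ given $(Y_m)_{m>n}$. Call it \emph{standard} if it can be realized as $Y_n=f_n(U_n,U_{n+1},\ldots)$, with $U_n$ i.i.d.\ uniform, so that $Y_n$ still has law $K_n(Y_{n+1},\cdot)$ given $(U_m)_{m>n}$. This is standardness of its filtration in Vershik's sense, and it can be tested by his criterion \cite{Vershik,ES}.

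\begin{theorem}\label{thm:tower}
Let $\fX$ be exchangeable relative to the tower, and let $Y$ be the field constructed from $\fX$ in Section \ref{sec:fields}. The variables $Y_c$ attached to single classes form a Markov chain running down the tree of classes.
\begin{enumerate}
\item[(a)] $\fX$ has a representation \eqref{eq:rep} by nonempty blurs in which $\xi_{\{c\}}$ is replaced by $Y_c$ for every class $c$.
\item[(b)] $\fX$ has a representation \eqref{eq:rep} by nonempty blurs if and only if the chain $(Y_{[x]_n})_{n\ge0}$ is standard.
\end{enumerate}
\end{theorem}

\subsection{Application to the Austin--Panchenko representation}

Taking $\Lambda$ to be a finite chain, or a product of finite chains, in Theorem \ref{thm:main} gives the representations of \cite{AP}. They remain valid for trees of infinite depth, provided the distances contain no increasing sequence.

Now let $\Lambda$ be any chain and let $(X_x)_{x\in M}$ be an invariant array. Given points $x,x_1,\ldots,x_r$, put $\lambda=\min_i d(x,x_i)$. By \eqref{eq:markov}, the variable at $x$ is independent of those at the $x_i$ given $Y_{[x]_\lambda}$. So the array arises from one filtered probability space, with $\sigma$-fields $\sigma(Y_{[x]_\lambda})$, which branches into conditionally independent copies. Taking $\Lambda=(\mathbb Q\cap[0,1])\times\{0,1\}$ covers arrays indexed by a state and a site, as in \cite{Panchenko}, with a dense set of overlap levels. For such lattices the filtration cannot be replaced by any fixed noise, Brownian or otherwise.

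\section{Closed Sets}\label{sec:closed}

\subsection{Complexes}

Choose a countable set $P$ of proper prime ideals that separates the elements of $\Lambda$, and let $D_\lambda=\{p\in P:\lambda\in p\}$. The map $\lambda\mapsto D_\lambda$ is injective, and
\[D_0=P,\qquad D_{\lambda\vee\mu}=D_\lambda\cap D_\mu,\qquad D_{\lambda\wedge\mu}=D_\lambda\cup D_\mu .\]
Also $D_\lambda=\emptyset$ only for $\lambda=1$.

\begin{definition}
A \emph{complex} is a set $A$ with a map $\pi:A\to P$ and a nonempty family of subsets, called \emph{branches}, which cover $A$ and satisfy the following.
\begin{itemize}
\item $\pi$ maps each branch bijectively onto some $D_\lambda$. We call $\lambda$ its level.
\item If $b$ has level $\lambda\le\mu$, then $b^\mu=b\cap\pi^{-1}(D_\mu)$ is a branch.
\item The intersection of two branches is a branch, and so is their union if $\pi$ is injective on it.
\end{itemize}
A \emph{point} is a branch of level $0$. A \emph{closed set} is a union of finitely many, and at least one, branches. An \emph{embedding} is an injection that preserves $\pi$ and takes branches to branches.
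\end{definition}

Closed sets are stable under union and intersection. A branch $c\subseteq b_1\cup\dots\cup b_m$ is the union of the branches $c\cap b_j$, each of the form $b_j^\mu$. Consequently, an injection of a closed set that preserves $\pi$, and takes the members of one finite cover by branches to branches, is an isomorphism onto a closed set.

Two complexes $A$ and $B$ that overlap in a common closed set $C$ have an \emph{amalgam} $A\cup_CB$. Its branches are the finite unions of branches of $A$ and of $B$ on which $\pi$ is injective. To check the axioms, let $a$ and $b$ be branches of $A$ and $B$, and let $c_1,\ldots,c_m$ be branches covering $C$. Then $a\cap b=\bigcup_j(a\cap c_j)\cap(b\cap c_j)$ is a branch of $C$.

Every $\Lambda$-space gives a complex. For $p\in P$, the condition $d(x,y)\in p$ is an equivalence relation, with classes $[x]_p$. Take the pairs $(p,[x]_p)$ as elements, put $x^\lambda=\{(p,[x]_p):p\in D_\lambda\}$, and take as branches the finite unions of such sets on which $\pi$ is injective. Here $x^\lambda\cap y^\mu=x^{\lambda\vee\mu\vee d(x,y)}$. Conversely, the points of a complex form a $\Lambda$-space, in which $d(x,y)$ is the level of $x\cap y$.

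\subsection{Amalgamation over a Lattice}

Fix finitely many relation symbols, possibly none, each with a nonempty tuple of irreducible levels. A \emph{decoration} of a complex interprets each symbol as a set of tuples of branches of the prescribed levels. Branches of these levels are \emph{marked}. A \emph{marked set} is a union of finitely many, and at least one, marked branches.

A branch of irreducible level that lies in a finite union of branches lies in one of them. So a closed set contains finitely many marked branches and has finitely many decorations.

\begin{definition}\label{def:dap}
Let $\cK$ be a class of decorated closed sets, stable under isomorphism and under passing to closed subsets. It has \emph{$\odap$-DAP over $\Lambda$} if, for every closed set $A$ and all closed $B_1,\ldots,B_r\subseteq A$ with $r\ge0$, any decorations of the $B_i$ that lie in $\cK$ and agree on intersections extend to a decoration of $A$ in $\cK$.
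\end{definition}

Such a class has countably many isomorphism types and has the amalgamation property. It also has joint embedding: amalgamate over a branch whose level is so large that it contains no marked branch. Fra\"iss\'e's construction gives a decorated complex $\bM$, a countable union of closed sets, that is universal for $\cK$ and in which isomorphisms between closed sets extend to automorphisms. Amalgamation has two consequences for a closed set $E\subseteq\bM$:
\begin{itemize}
\item for every branch $b\subseteq E$, there is a point $z$ with $z\cap E=b$;
\item every branch not contained in $E$ has an infinite orbit under the pointwise stabilizer of $E$.
\end{itemize}

Let $\fM$ be the structure on the points of $\bM$ given by their distances and by the decoration of their branches. These are the structures with \emph{$\odap$-DAP over $\Lambda$}. With no relation symbols, $\fM$ is the generic $\Lambda$-space.

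We identify the class $[x]_\lambda$ with the branch $x^\lambda$. This reverses inclusions, and every branch has this form. The structure $\fM|_s$ determines the decorated closed set $\hat s=\bigcup s$. Hence $\fM$ is ultrahomogeneous, and $G=\Aut(\fM)=\Aut(\bM)$.

\begin{lemma}\label{lem:blurs}
If $\Lambda$ has no infinite strictly increasing sequence, then closed sets are well-founded under inclusion, and each is the union of a unique blur. The closed subsets of $\hat s$ correspond to the blurs in $B(s)$.
\end{lemma}
\begin{proof}
A closed subset of $b_1\cup\dots\cup b_m$ is determined by the levels of its intersections with the $b_j$. So a decreasing sequence of closed sets gives an increasing sequence in $\Lambda^m$, which must stabilize. Every level is the meet of finitely many irreducible levels, with $1$ as the empty meet. Thus every closed set is the union of its finitely many maximal branches of irreducible level. Such a branch lies in $\hat s$ exactly when it lies in a point of $s$.
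\end{proof}

\subsection{Finite Reducts}

\begin{lemma}\label{lem:reduct}
Let $\fM$ be the generic $\Lambda$-space and $\Lambda_0$ a finite sublattice containing $0$ and $1$. Then $\fM[\Lambda_0]$ is the generic $\Lambda_0$-space.
\end{lemma}
\begin{proof}
Its distance $d_0(x,y)$ is the least element of $\Lambda_0$ above $d(x,y)$. We check the one-point extension property. Let $(e_y)_{y\in s}$ be the distances from a new point to a finite set $s$ in some $\Lambda_0$-space extending $(s,d_0)$. Since $d(x,y)\le e_x\vee e_y$, the set $b=\bigcup_{y\in s}y^{e_y}$ is a branch, of level $\mu=\bigwedge_ye_y$. Choose a point $z$ with $z\cap\hat s=b$. Then $d_0(z,x)\le e_x$ for $x\in s$.

Let $\lambda=d_0(z,x)$. Then $x^\lambda\subseteq b$, so $\lambda\ge\mu$ and $x^\lambda=b^\lambda$. For each $y\in s$ we get $x^{\lambda\vee e_y}=b^{\lambda\vee e_y}=y^{\lambda\vee e_y}$, and hence $e_x\le d_0(x,y)\vee e_y\le\lambda\vee e_y$. Taking the meet over $y$ gives $e_x\le\lambda\vee\mu=\lambda$.
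\end{proof}

\section{Markov Fields}\label{sec:fields}

Fix an $\fM$-exchangeable structure $\fX$. We enlarge $\bM$ in a functorial way, extend $\fX$ to the enlargement, and let $Y_A$ record everything that lies over $A$.

\subsection{The Reservoir}

Let $A$ be a closed subset of $\bM$, or $\bM$ itself. Put $R_0(A)=A$. To form $R_{k+1}(A)$, amalgamate to $R_k(A)$, for each of its branches $b$ and each $i\in\N$, a point $z(k,b,i)$ along $b$. The new elements of this point are the formal symbols $(k,b,i,p)$ with $p\in P\setminus\pi(b)$. Put $R(A)=\bigcup_kR_k(A)$. Embeddings $A\to B$ induce embeddings $R(A)\to R(B)$ functorially, and $R(A)\subseteq R(\bM)$.

\begin{lemma}\label{lem:reservoir}
For closed $A,B\subseteq\bM$ we have $R(A)\cap\bM=A$ and $R(A)\cap R(B)=R(A\cap B)$. Moreover, each branch $b$ of $R(\bM)$ lies in points $z_1,z_2,\ldots$ such that:
\begin{itemize}
\item the sets $z_i\setminus b$ are disjoint from each other and from $\bM$;
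\item each closed subset of $R(\bM)$ meets only finitely many of these sets;
\item $z_i\subseteq R(A)$ whenever $b\subseteq R(A)$.
\end{itemize}
\end{lemma}
\begin{proof}
The symbol $(k,b,i,p)$ belongs to $R(A)$ exactly when $b\subseteq R_k(A)$. This gives $R(A)\cap R_k(\bM)=R_k(A)$ and, by induction on $k$, the formula for intersections. Take $z_i=z(k,b,i)$, where $b\subseteq R_k(\bM)$. A branch of $R_{l+1}(\bM)$ is covered by finitely many branches of $R_l(\bM)$ and finitely many attached points. By induction on $l$, it contains new elements of only finitely many attached points.
\end{proof}

We extend the decoration of $\bM$ to a random decoration $\Delta$ of $R(\bM)$. Treat the marked sets $C\not\subseteq\bM$ in order of their number of marked branches. For each, choose uniformly, with fresh randomness, a decoration in $\cK$ that extends those of its proper marked subsets. There is at least one by Definition \ref{def:dap}.

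Every closed set then has its decoration in $\cK$. Indeed, the decoration of the union of its marked branches extends to one in $\cK$, and this extension is unique.

Write $\Delta_A$ for the restriction of $\Delta$ to $R(A)$. Its law depends only on the decorated set $A$. The choice at a marked set consults only its marked subsets. So, for two families of marked sets that are stable under taking marked subsets, the outcomes on the two families are independent given the outcomes on their intersection. By Lemma \ref{lem:reservoir},
\begin{equation}\label{eq:delta}
\Delta_A\ \text{ is independent of }\ (\Delta_{B_i})_i\ \text{ given }\ (\Delta_{A\cap B_i})_i .
\end{equation}

\subsection{Moving Closed Sets}

\begin{lemma}\label{lem:move}
Almost surely, $\Delta$ has the following property. Let $A,B_1,\ldots,B_r$ be closed in $\bM$, and let $A'\subseteq R(A)$ and $B_i'\subseteq R(B_i)$ be closed. Then there is an embedding $\varphi$ of $A'\cup B_1'\cup\dots\cup B_r'$ into $R(\bM)$ that preserves $\Delta$, fixes $A'$ pointwise, and satisfies $\varphi(B_i')\subseteq R(A\cap B_i)$ for all $i$.
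\end{lemma}
\begin{proof}
First consider a closed set $E\subseteq R(\bM)$, a branch $b\subseteq E$, an abstract branch $c\supseteq b$, and a decoration $\delta\in\cK$ of $E\cup_bc$. Take the points $z_j$ of Lemma \ref{lem:reservoir}, discarding those for which $z_j\setminus b$ meets $E$. Let $c_j\subseteq z_j$ have the level of $c$, so that $E\cup c_j$ is a copy of $E\cup_bc$.

A marked subset of $E\cup c_j$ that is not in $E$ meets $z_j\setminus b$. It is therefore decorated at random, and it lies in no other $E\cup c_{j'}$. Given that $\Delta$ agrees with $\delta$ on $E$, the events that it agrees with $\delta$ on $E\cup c_j$ are thus independent, with a common positive probability. Almost surely one of them occurs. There are only countably many $(E,b,c,\delta)$, so we may assume this for all of them.

Now choose a finite family of branches, stable under intersection, such that each of $A',B_1',\ldots,B_r'$ is a union of members and each member lies in one of these sets. List the members in an order compatible with inclusion, starting with those contained in $A'$. We define $\varphi$ on one member at a time, keeping the property
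\[c\subseteq B_i'\quad\Longrightarrow\quad\varphi(c)\subseteq R(A\cap B_i).\]
On members contained in $A'$, let $\varphi$ be the identity. The property holds because $R(A)\cap R(B_i)=R(A\cap B_i)$.

Let $c$ be the next member, and let $b$ be its intersection with the union of the earlier ones. Then $b$ is a branch, and it is a union of earlier members contained in $c$. Hence $\varphi(b)\subseteq R(A\cap B_i)$ whenever $c\subseteq B_i'$. By the first part of the proof, $\varphi$ extends to $c$, preserving $\Delta$, with $\varphi(c)$ inside one of the points that Lemma \ref{lem:reservoir} provides over $\varphi(b)$. That point lies in every $R(A\cap B_i)$ containing $\varphi(b)$.
\end{proof}

\subsection{Conditional Independence}

Given $\Delta$, every closed subset of $R(\bM)$ embeds in $\bM$. By invariance, the law of $\fX$ pulled back along such an embedding does not depend on the embedding. Kolmogorov's theorem therefore extends $\fX$ to a random structure on the points of $R(\bM)$. Let $X_A$ be its restriction to the points contained in $R(A)$, and put
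\[Y_A=(\Delta_A,X_A).\]
Given $\Delta$, the law of $X_A$ depends only on $\Delta_A$.

\begin{proof}[Proof of Theorem \ref{thm:markov}]
The law of a finite part of a Markov field is determined by the isomorphism type of its index sets, so local functions are $\fM$-exchangeable. Conversely, $\fX|_s$ can be read from $Y_{\hat s}$, and the functoriality of $R$ provides the maps $g^*$. It remains to prove \eqref{eq:markov}.

Fix a value of $\Delta$ as in Lemma \ref{lem:move}. For a closed $E\subseteq R(\bM)$, let $\mathcal F_E$ be generated by the random structure on the points contained in $E$. Put
\[\mathcal G=\sigma(X_{A\cap B_i}:i\le r),\qquad\mathcal H=\sigma(X_{B_i}:i\le r).\]
Let $f$ be bounded and $\mathcal F_{A'}$-measurable, with $A'\subseteq R(A)$ closed. For closed $B_i'\subseteq R(B_i)$, the embedding $\varphi$ preserves joint laws and fixes $f$. Hence
\[\Big\|\E\Big[f\Bigm|\bigvee_i\mathcal F_{B_i'}\Big]\Big\|_2=\Big\|\E\Big[f\Bigm|\bigvee_i\mathcal F_{\varphi(B_i')}\Big]\Big\|_2\le\|\E[f\mid\mathcal G]\|_2 .\]
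Letting $B_i'$ exhaust $R(B_i)$ gives $\|\E[f\mid\mathcal H]\|_2\le\|\E[f\mid\mathcal G]\|_2$. As $\mathcal G\subseteq\mathcal H$, the two conditional expectations are equal. So, for bounded Borel $\psi$, there is a Borel $\psi'$ with
\begin{equation}\label{eq:quenched}
\E[\psi(Y_A)\mid\Delta,(X_{B_i})_i]=\psi'\big(\Delta_A,(X_{A\cap B_i})_i\big).
\end{equation}
Only $\Delta_A$ enters, because the right side is computed from the law of $X_A$ given $\Delta$.

To remove the conditioning on $\Delta$, list the $B_i$ and all their intersections in an order compatible with inclusion. Apply \eqref{eq:quenched} to each set in the list against the earlier ones. This shows that the law of $(X_{B_i})_i$ given $\Delta$ depends only on $(\Delta_{B_i})_i$. Hence the law of $\Delta_A$ given $(Y_{B_i})_i$ is its law given $(\Delta_{B_i})_i$, and by \eqref{eq:delta} this depends only on $(\Delta_{A\cap B_i})_i$. Integrating \eqref{eq:quenched} over $\Delta_A$ shows that $\E[\psi(Y_A)\mid(Y_{B_i})_i]$ is a function of $(Y_{A\cap B_i})_i$.
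\end{proof}

\section{Representations by Independent Variables}

\subsection{Coding a Markov Field}

\begin{lemma}\label{lem:coding}
Let $Y$ be a Markov field. Let $\cI$ be a family of closed sets, possibly empty, that is stable under isomorphism and under taking closed subsets. Suppose that the closed sets outside $\cI$ are well-founded under inclusion, and that each is the union of a blur. Give each $A\notin\cI$ a uniform variable $\xi_A$ and a uniform ordering $\prec_A$ of its blur, all independent of each other and of $Y$.

Then $Y$ has the law of a family $\hat Y$ that agrees with $Y$ on $\cI$ and in which each $\hat Y_A$ is a Borel function, commuting with isomorphisms, of
\[(Y_B)_{B\subseteq A,\ B\in\cI}\quad\text{and}\quad(\xi_B,\prec_B)_{B\subseteq A,\ B\notin\cI}.\]
\end{lemma}
\begin{proof}
A closed set with an ordering of its blur has no nontrivial automorphism, since $\pi$ is injective on branches. In each isomorphism type of ordered sets $(A,\prec)$ with $A\notin\cI$, choose a representative and a Borel map $h_{A,\prec}$ such that $h_{A,\prec}(y,\xi)$, for uniform $\xi$, has the law of $Y_A$ given $(Y_B)_{B\subsetneq A}=y$. Transport this map to the other members of the type along the unique isomorphisms. Define recursively
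\[\hat Y_A=h_{A,\prec_A}\big((\hat Y_B)_{B\subsetneq A},\xi_A\big).\]

Well-order the sets outside $\cI$ compatibly with inclusion, and regard the sets in $\cI$ as earlier than all of them. The sets earlier than $A$ include its proper closed subsets, and none of them contains $A$. By \eqref{eq:markov} and martingale convergence, the law of $Y_A$ given all earlier variables is its law given $(Y_B)_{B\subsetneq A}$. The same kernel governs $\hat Y_A$, because the earlier variables do not involve $(\xi_A,\prec_A)$. Transfinite induction shows that the two families have the same law.
\end{proof}

In particular, (a) implies (b) in Theorem \ref{thm:main}: combine Theorem \ref{thm:markov} and Lemma \ref{lem:blurs} with the case $\cI=\emptyset$.

We will also use the following standard fact.

\begin{lemma}\label{lem:orbits}
Let a group $H$ act on a countable set $I$, and let $I_H$ be the union of its finite orbits. An $H$-invariant function of i.i.d.\ noise $(\xi_i)_{i\in I}$ is a function of $(\xi_i)_{i\in I_H}$.
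\end{lemma}
\begin{proof}
Assume the function is bounded, and approximate it within $\varepsilon$ in $L^2$ by a function $\psi$ of $(\xi_i)_{i\in J}$, with $J$ finite. The pointwise stabilizer of $J\cap I_H$ has finite index, so its orbits outside $I_H$ are infinite. By Neumann's lemma \cite{Cameron}, it moves $J\setminus I_H$ to infinitely many disjoint sets. The corresponding translates of $\psi$ are all within $\varepsilon$ of the invariant function, and their averages converge to $\E[\psi\mid(\xi_i)_{i\in J\cap I_H}]$.
\end{proof}

\subsection{The Tower}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Branches of equal level are uniquely isomorphic. If a branch $c'$ does not contain $c$, then $c\cap c'$ lies in the parent of $c$. So \eqref{eq:markov} makes $(Y_c)$ a Markov chain down the tree, with one kernel $K_n$ for each level.

Every closed set is the union of a nonempty blur, and it has only finitely many closed subsets that are not branches. Lemma \ref{lem:coding}, with $\cI$ the family of branches, gives (a).

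Suppose the chain is standard, with maps $f_n$. For a class $c$ of level $n$ with ancestors $c_1,c_2,\ldots$, put $Y_c=f_n(\xi_c,\xi_{c_1},\xi_{c_2},\ldots)$. This generates the tree-indexed chain with the right law, and (a) turns into \eqref{eq:rep}.

Conversely, suppose \eqref{eq:rep} holds with nonempty blurs. Attach independent variables to all closed subsets of $R(\bM)$. The same formula then produces the extension of $\fX$ to $R(\bM)$. Let $U_n$ collect the variables attached to closed sets contained in $R(x^n)$ but not in $R(x^{n+1})$. The $U_n$ are independent, and each can be coded by a uniform variable.

The sets $x^n$ have empty intersection, and so do the $R(x^n)$, by induction on the stages of the reservoir. Hence $(U_m)_{m\ge n}$ consists of all variables attached inside $R(x^n)$, and it determines $Y_{x^n}$.

Let $c_1,c_2,\ldots$ be the children of $x^{n+1}$. The joint law of $Y_{c_k}$ and $(U_m)_{m>n}$ does not depend on $k$. The $Y_{c_k}$ are conditionally i.i.d.\ given $Y_{x^{n+1}}$. Averaging over $k$ shows that $Y_{x^n}$ has law $K_n(Y_{x^{n+1}},\cdot)$ given $(U_m)_{m>n}$.
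\end{proof}

\subsection{Approximation by Finite Depth}\label{sec:approx}

To pass from one approximation to the next, we need to code a structure while keeping the noise already used.

\begin{lemma}\label{lem:relative}
Let $\Lambda$ be finite and $\fM$ the generic $\Lambda$-space. Let $\xi$ be i.i.d.\ noise on a $G$-set of labelled tuples of classes, and suppose the pair $(\xi,\fX)$ has a $G$-invariant law. Then it has the law of $(\xi,F(\xi,\zeta))$, where $F$ is equivariant and $\zeta$ is independent i.i.d.\ noise on tuples of classes.
\end{lemma}
\begin{proof}
Regard the pair as one random structure, by giving a tuple of points the values of $\xi$ on its tuples of classes. Let $Y$ be its field. Let $V_A$ collect the coordinates of $\xi$ whose tuple of branches has union $A$. This is a function of $Y_A$, since each branch of $A$ lies in a point of $R(A)$. The $V_A$ are independent.

We claim that $V_A$ is independent of $(Y_B)_{B\subsetneq A}$. This is vacuous for $A=\emptyset$. Otherwise let $\{c_1,\ldots,c_m\}$ be the blur of $A$. Let $c_j^-$ be the largest proper sub-branch of $c_j$, and let $A_j$ be obtained from $A$ by replacing $c_j$ with $c_j^-$. Every proper closed subset of $A$ lies in some $A_j$. So it suffices to show that
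\[\theta=\E\Big[\psi(V_A)\prod_{j\le m}\mathbf 1\{Y_{A_j}\in S_j\}\Big]=0\]
for Borel sets $S_j$ and bounded $\psi$ with $\E\psi(V_A)=0$.

Amalgamate $N$ copies of each $c_j$ to $\bigcup_jc_j^-$, and embed the result in $\bM$. This gives distinct copies $A^\omega$ of $A$, for $\omega\in[N]^m$, in which $A_j^\omega$ does not depend on $\omega_j$. Averaging over $\omega$,
\[|\theta|\le\E\max\Big|N^{-m}\sum_\omega\psi(V_{A^\omega})\prod_j\chi_j(\omega)\Big|,\]
where the maximum is over $\{0,1\}$-valued functions $\chi_j$ that do not depend on $\omega_j$. There are $2^{mN^{m-1}}$ choices, and the $N^m$ variables $\psi(V_{A^\omega})$ are independent and centred. By Hoeffding's inequality and a union bound, the right side tends to $0$. This proves the claim.

By \eqref{eq:markov}, $V_A$ is then independent of all variables earlier than $A$ in the proof of Lemma \ref{lem:coding}. Repeat that proof, but take $V_A$ from the given noise $\xi$, and use fresh variables to sample $Y_A$ from its law given $V_A$ and $(Y_B)_{B\subsetneq A}$. The same induction yields the joint law of $(\xi,Y)$. The fresh variables and orderings can be read from $\zeta$.
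\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Assume (a). Consider a relation symbol $Q$ and a tuple $a$ from $s$, and let $\hat a$ be the union of its points. By Lemma \ref{lem:orbits}, the event $Q(a)$ depends only on noise attached to tuples of branches inside $\hat a$. Approximate it by a function of finitely many of these variables. Do this for each symbol and for one tuple from $s$ in each $G$-orbit that has one.

Each branch used is a finite union of branches $a_l^\lambda$. Let $\Lambda_0$ contain these levels $\lambda$ and all distances in $s$. If a tuple $a'$ has the same distances as $a$ in $\fM[\Lambda_0]$, the corresponding unions of the $(a_l')^\lambda$ are branches with levels in $\Lambda_0$. Decide $Q(a')$ by applying the same function to their variables, and let $Q$ fail on all other tuples. The result is an $\Aut(\fM[\Lambda_0])$-equivariant function of the noise on $\Lambda_0$-classes. It has finite depth, it is invariantly coupled with $\fX$, and it is as close to $\fX$ on $s$ as we wish.

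Now assume (b). Let finite sets $s_k$ increase to $M$. Choose $\fX_k'$ of finite depth, invariantly coupled to $\fX$ with error below $2^{-k}$ on $s_k$. Choose increasing finite sublattices $\Lambda_k$ such that $\Lambda_k$ contains the distances in $s_k$ and $\fX_k'$ is invariant under $G_k=\Aut(\fM[\Lambda_k])$. Note that $G\subseteq G_{k+1}\subseteq G_k$.

Let $\zeta^k$ be independent i.i.d.\ noises on the tuples of $\Lambda_k$-classes. We construct $G_k$-equivariant functions $\fX_k$ of $\zeta^1,\ldots,\zeta^k$, with the law of $\fX_k'$, such that
\begin{equation}\label{eq:cauchy}
\Pb(\fX_k|_{s_k}\ne\fX_{k+1}|_{s_k})\le2^{-k+1}.
\end{equation}
Lemmas \ref{lem:reduct} and \ref{lem:relative} give $\fX_1$.

Suppose $\fX_k$ is given, and put $W=(\zeta^1,\ldots,\zeta^k,\fX_k)$. Glue the available couplings, conditionally independently over $\fX_k'$ and over $\fX$. This gives a $G$-invariant coupling of $W$ with $\fX_{k+1}'$ whose error on $s_k$ is at most $2^{-k+1}$.

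Regard $\fM[\Lambda_{k+1}]$ as a $\Lambda$-space, choose an isometric embedding $\iota$ of it into $\fM$, and pull the coupling back along $\iota$. The new coupling is $G_{k+1}$-invariant, since $\fM$ is ultrahomogeneous. Its two marginals are unchanged, since they are $G_{k+1}$-invariant and $\iota$ is a self-embedding of $\fM[\Lambda_{k+1}]$. Its law on $s_k$ is unchanged, since $\iota$ preserves the original distances in $s_k$. Lemma \ref{lem:relative}, applied to $\fM[\Lambda_{k+1}]$, realizes the second marginal as the required $\fX_{k+1}$.

By \eqref{eq:cauchy}, the $\fX_k$ converge almost surely. The limit is $G$-equivariant and has the law of $\fX$. All the $\zeta^k$ can be read from one uniform variable for each tuple of classes.
\end{proof}

\section{Ascending Chains}

\subsection{Structures with No Representation}

The negative result needs no amalgamation hypothesis.

\begin{theorem}\label{thm:negative}
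Let a group $G$ act on a countable set $M$, preserving equivalence relations $E_0\subseteq E_1\subseteq\cdots$. Let $x\in M$, and let $H_n$ be the stabilizer of its $E_n$-class $[x]_n$. Suppose that each $[x]_n$ has an infinite orbit under $H_{n+1}$. Then there are $G$-invariant ergodic colourings $X^t$ of $M$ with $256$ colours, for $t\in\{0,1\}^{\N}$, such that:
\begin{itemize}
\item no $X^t$ is a factor of i.i.d.\ noise on any countable $G$-set;
\item every system has at most countably many of the $X^t$ as factors.
\end{itemize}
\end{theorem}

We may assume that $M$ is the orbit of $x$, giving all other points a fixed colour. The classes of the $E_n$ then form a forest in which every class of positive level has infinitely many children.

Let $q_n=16^{2^n}$ and $S_n=\mathbb F_{q_n}^2$. Since $|S_{n+1}|=q_n^4$, we may identify $S_{n+1}$ with the set of polynomials of degree at most $3$ over $\mathbb F_{q_n}$. For such a polynomial $p$, let $K_n(p,\cdot)$ be the uniform law on the graph
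\[\{(u,\,p(u)+t_nu^4):u\in\mathbb F_{q_n}\}\subseteq S_n .\]
This kernel takes the uniform law on $S_{n+1}$ to the uniform law on $S_n$. So there is a Markov chain $(Z_c)$ running down the forest, with these kernels and uniform marginals, and independent on different trees. Put $X^t_y=Z_{[y]_0}$ and $Z_n=Z_{[x]_n}$.

The law is $G$-invariant. The values on the children of a class almost surely fill out the whole graph. Hence $(Z_c)$ is an equivariant function of $X^t$.

The values of a uniform random $p$ at distinct arguments are pairwise independent. Therefore
\begin{equation}\label{eq:forget}
\operatorname{Var}(K_n\psi)\le q_n^{-1}\operatorname{Var}(\psi)\qquad\text{for }\psi:S_n\to\mathbb R .
\end{equation}
If $\psi$ is a function of the colours on a finite set $F$, it follows that its conditional expectation given all levels $\ge n$ tends to $\E\psi$ in $L^2$. By Neumann's lemma, some translate of $F$ shares no $E_n$-class with $F$. The corresponding translate of $\psi$ is independent of $\psi$ given those levels. So $\psi$ has translates that are almost uncorrelated with it, and $X^t$ is ergodic.

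Although the chain forgets its past, disagreements between two copies persist.

\begin{lemma}\label{lem:persist}
In an $H_N$-invariant coupling of $X^t$ and $X^{t'}$, with chains $Z$ and $Z'$, we have for all $n<N$
\[\Pb(Z_n\ne Z_n')\ge(1-4/q_n)\,\Pb\big((Z_{n+1},t_n)\ne(Z_{n+1}',t_n')\big).\]
\end{lemma}
\begin{proof}
Let $\Omega_0$ be the event on the right, which is $H_{n+1}$-invariant. On $\Omega_0$ the two graphs meet in at most $4$ points. Let $c_1,c_2,\ldots$ be distinct classes in the $H_{n+1}$-orbit of $[x]_n$. By the law of large numbers for $Z$ alone, on $\Omega_0$ the limiting fraction of $k$ for which $Z_{c_k}$ lies on both graphs is at most $4/q_n$. For every other $k$ we have $Z_{c_k}\ne Z_{c_k}'$. By invariance, $\Pb(\Omega_0\cap\{Z_{c_k}\ne Z_{c_k}'\})$ is the same for all $k$ and is at most $\Pb(Z_n\ne Z_n')$. Average over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
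Note that $\prod_n(1-4/q_n)>0.7$. If $t\ne t'$, Lemma \ref{lem:persist} shows that $\Pb(X^t_x\ne X^{t'}_x)>0.7$ in every $G$-invariant coupling. Factors of one system are so coupled, and its $L^1$ is separable. This proves the second assertion.

For the first, suppose that $X^t=F(\xi)$ with $F$ equivariant and $\xi$ i.i.d.\ noise on $I$. Let $I_n$ be the union of the finite $H_n$-orbits. These sets decrease; let $I_\infty$ be their intersection. By Lemma \ref{lem:orbits}, $Z_n$ is a function of $\xi|_{I_n}$.

Let $J\subseteq I_{n+1}$ be finite. Its pointwise stabilizer in $H_{n+1}$ has finite index, so it moves $[x]_n$ to infinitely many children of $[x]_{n+1}$. Averaging over these children gives, for bounded $\psi$ and $\chi$,
\[\E[\psi(Z_n)\chi(\xi|_J)]=\E[(K_n\psi)(Z_{n+1})\chi(\xi|_J)].\]
Thus $\E[\psi(Z_n)\mid\xi|_{I_{n+1}}]=(K_n\psi)(Z_{n+1})$. Iterating this and using \eqref{eq:forget}, we find that every $Z_N$ is independent of $\xi|_{I_\infty}$.

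Obtain $\xi'$ from $\xi$ by resampling the coordinates in $I_N\setminus I_\infty$. This set is $H_N$-invariant, so $(F(\xi),F(\xi'))$ is an $H_N$-invariant coupling. The variables $Z_N$ and $Z_N'$ are conditionally independent given $\xi|_{I_\infty}$, hence independent and uniform. Lemma \ref{lem:persist} gives
\[\Pb\big(F(\xi)_x\ne F(\xi')_x\big)\ge0.7\,(1-q_N^{-2})>2/3\qquad\text{for every }N.\]
On the other hand, the sets $I_N\setminus I_\infty$ decrease to $\emptyset$, and $F(\xi)_x$ can be approximated in probability by functions of finitely many coordinates. So this probability tends to $0$, a contradiction.
\end{proof}

\subsection{Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We saw after Lemma \ref{lem:coding} that (a) implies (b). The variables $\xi_\tau$ and $\prec_\tau$ can be read from i.i.d.\ noise on the set of blurs together with the pairs $(\tau,c)$, $c\in\tau$. So (b) implies both (c) and (d).

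Suppose (a) fails, and let $\lambda_0<\lambda_1<\cdots$. For any point $x$, the branch $x^{\lambda_n}$ is not contained in $x^{\lambda_{n+1}}$, so it has an infinite orbit under the stabilizer of $x^{\lambda_{n+1}}$. Theorem \ref{thm:negative} applies to the corresponding equivalence relations, and it shows that (c) and (d) both fail.
\end{proof}

\end{document}
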